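\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ind}{\perp\!\!\!\perp}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A complete separation criterion for sparse vine copulas\\ with application to redundant variables in regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sparse vine copula models place the independence copula on many edges. In regression, one wants to know which explanatory variables such a model makes redundant or irrelevant. Known answers are sufficient conditions for special cases, such as truncated D-vines. We give a complete answer for every regular vine and every pattern of independence copulas. First, we introduce a separation criterion that holds if and only if the pattern forces a given conditional independence statement. It can be checked in time linear in the size of the vine. Second, we show that no further statement holds for almost all Gaussian parameters, or for an open dense set of general pair copulas. Next, we give a second complete criterion that does not need the simplifying assumption. Finally, we determine the smallest set of variables needed to predict the response, for almost all parameters of all commonly used pair copula families.

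\noindent\textit{Keywords}: Conditional independence; Faithfulness; Markov blanket; Variable selection; Vine copula
\end{abstract}

\section{Introduction}\label{sec:intro}
Vine copulas build a multivariate distribution from bivariate copulas (Bedford and Cooke, 2002; Aas et al., 2009), and they lead to flexible quantile regression models (Kraus and Czado, 2017). In high-dimensional applications, such as genomic prediction, many of the bivariate copulas are set to the independence copula. Each such choice is one conditional independence statement. Together they imply many more, and these decide which explanatory variables can be dropped. For Bayesian networks, the implied statements are read off the graph by d-separation (Geiger et al., 1990). The corresponding question for vines is \textit{which conditional independence statements follow from a given pattern of independence copulas}.

Sahin and Czado (2022) define relevant, redundant, and irrelevant variables for vine copula regression. Their Proposition E.1 shows that, if the response is a leaf of a $t$-truncated D-vine, all but the first $t$ explanatory variables are redundant or irrelevant. Arrieta-Prieto (2026, Corollary 2) replaces $t$ by the last position at which the response has a dependent edge. He also relates the edges of a general vine to the Markov blanket of the response when the distribution is faithful to a directed acyclic graph (DAG). However, the D-vine bounds can detect no redundant variable when all but two are redundant (Example \ref{ex:gap}). Moreover, sparse vines need not be faithful to any DAG (Example \ref{ex:four}).

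We answer the question for all regular vines, all patterns, and all statements $X_A\ind X_B\mid X_C$. Theorem \ref{thm:main} gives a necessary and sufficient criterion under the simplifying assumption and shows that typical pair copulas produce no other independence. Theorem \ref{thm:nonsimp} gives a necessary and sufficient criterion without that assumption, which also covers discrete variables. Thus, the conditional independence implication problem, which is undecidable in general (Li, 2023), is solvable in polynomial time when the premises are edges of a regular vine. For regression, we obtain the exact set of variables and the exact set of pair copulas that the prediction needs.

Other work connects particular vines to graphical models: to DAGs (M\"uller and Czado, 2018), to cherry trees (Kov\'acs and Sz\'antai, 2017), and to strongly chordal graphs (Zhu and Kurowicka, 2022). Herp et al.\ (2025) give sufficient conditions for independence given all other variables. Carrera et al.\ (2018) compare vines with polytrees, and the associated thesis uses a separation criterion on the vine for this purpose. We are not aware of an earlier criterion that is proved to be complete.

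Our criterion uses the vine computational graph of Cheng et al.\ (2025), with the independence copulas contracted. Its form follows the pruning version of d-separation (Lauritzen et al., 1990; Darwiche, 2009), the treatment of deterministic nodes by Geiger et al.\ (1990), and the Bayes-ball algorithm (Shachter, 1998). Our genericity statements are modeled on those of Meek (1995) and Boeken et al.\ (2024) for Bayesian networks.

The paper is organized as follows: Section \ref{sec:sep} states the two criteria, Section \ref{sec:reg} applies them to regression, and Section \ref{sec:disc} concludes. The proofs are in the appendices.

\section{Separation in sparse vine copulas}\label{sec:sep}
\subsection{Vine copulas and their networks}
Let $X_0=Y$ be the response and $X_1,\ldots,X_p$ the explanatory variables. Except in Section \ref{sec:nonsimp}, the margins are continuous and we work with $U_j=F_j(X_j)$. Fix a regular vine on $\{0,\ldots,p\}$. An edge $e=(a,b;D)$ has conditioned set $\{a,b\}$, conditioning set $D$, and complete union $S_e=D\cup\{a,b\}$. We use the following standard facts (Bedford and Cooke, 2001, 2002; Kurowicka and Cooke, 2006).

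\begin{itemize}
\item[(V1)] Every pair is the conditioned set of exactly one edge. The edges whose conditioned set lies in $S_e$ form a regular vine on $S_e$. If $D\ne\emptyset$, then $e$ joins two edges with complete unions $D\cup\{a\}$ and $D\cup\{b\}$. They have $a$ and $b$, respectively, as a conditioned variable, and they share a node with complete union $D$.
\item[(V2)] Give each edge a bivariate copula density $c_e$. Put $U_{a|\emptyset}=U_a$. From $u=U_{a|D}$ and $v=U_{b|D}$, compute $u'=U_{a|D\cup\{b\}}$ and $v'=U_{b|D\cup\{a\}}$ by the h-functions
\begin{equation}\label{eq:h}
u'=\int_0^u c_e(r,v)\,dr,\qquad v'=\int_0^v c_e(u,r)\,dr .
\end{equation}
Then $\prod_e c_e(U_{a|D},U_{b|D})$ is a copula density, called a \textit{simplified vine}. Under it, every $U_{a|D}$ is uniform, $(U_{a|D},U_{b|D})$ has density $c_e$, and $c_e$ is the copula density of $(U_a,U_b)$ given $U_D$. If $c_e$ is allowed to depend on $U_D$, the product is still a copula density with these conditional copulas.
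\end{itemize}
We use versions of $c_e$ that integrate to one on every horizontal and vertical line.

Let $\E$ be any set of edges, called \textit{active}. A vine has \textit{pattern} $\E$ if all other edges carry the independence copula. At an inactive edge, $u'=u$ and $v'=v$.

\begin{definition}[Network]
At every inactive edge $(a,b;D)$, identify the symbol $a|D$ with $a|D\cup\{b\}$, and $b|D$ with $b|D\cup\{a\}$. The resulting classes are the \textit{wires}. The class of $j|\emptyset$ is the \textit{root} $j$. Each active edge is a \textit{gate} with \textit{inputs} $u,v$ and \textit{outputs} $u',v'$ as in \eqref{eq:h}. Its two \textit{sides} are
\[
\{u,v'\}\quad\text{and}\quad\{v,u'\}.
\]
The \textit{support} of the root $j$ is $\{j\}$. A gate and both of its outputs have support $\supp(u)\cup\supp(v)$.
\end{definition}

The four wires of a gate are distinct. Every wire is either a root or the output of exactly one gate, and it may be an input of several gates in higher trees. We identify a wire with its value, which is a function of the variables in its support. Given a set $C$ of roots, a wire is \textit{known} if its support lies in $C$, and \textit{unknown} otherwise.

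\subsection{Proposed criterion}
Let $A,B,C\subseteq\{0,\ldots,p\}$ be disjoint, with $A$ and $B$ nonempty. We call the roots in $A\cup B\cup C$ \textit{terminals}.

\begin{definition}[Separation]\label{def:sep}\leavevmode

\textit{Step} 1 (pruning): A wire of a gate is \textit{loose} if it is not a terminal and lies on no other remaining gate. If both wires on one side of a gate are loose, delete the gate and these two wires. Repeat as long as possible.

\textit{Step} 2 (linking): Link two unknown wires if they lie on a common remaining gate. Whether a wire is known is decided by its support in the original network.

We say that $C$ \textit{separates} $A$ and $B$ if no connected component of the linked wires meets both $A$ and $B$.
\end{definition}

A gate that can be deleted stays so when others are deleted. Hence, the order of deletions does not matter. There is an equivalent form of the criterion without pruning.

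\begin{definition}[Route]\label{def:route}
A \textit{route} given $C$ is a sequence $w_0,g_1,w_1,\ldots,g_n,w_n$ of wires and gates, with length $n\ge0$, such that
\begin{itemize}
\item $w_0$ and $w_n$ are unknown;
\item $w_{i-1}$ and $w_i$ lie on opposite sides of $g_i$;
\item for $0<i<n$, we have $g_i=g_{i+1}$ if and only if $w_i$ is known.
\end{itemize}
\end{definition}

We call a vine with pattern $\E$ \textit{faithful} if, for all $A,B,C$, the statement $X_A\ind X_B\mid X_C$ holds exactly when $C$ separates $A$ and $B$.

\begin{theorem}[Separation is sound and complete]\label{thm:main}
Fix any regular vine and any pattern $\E$.
\begin{enumerate}
\item[(i)] The following are equivalent:
\begin{enumerate}
\item[(a)] $C$ separates $A$ and $B$;
\item[(b)] there is no route from $A$ to $B$ given $C$;
\item[(c)] $X_A\ind X_B\mid X_C$ in every simplified vine with pattern $\E$;
\item[(d)] $X_A\ind X_B\mid X_C$ in every Gaussian vine with pattern $\E$.
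\end{enumerate}
\item[(ii)] The Gaussian vine is faithful for Lebesgue almost all parameters in $(-1,1)^{\E}$.
\item[(iii)] Among all tuples $(c_e)_{e\in\E}$ of copula densities, those giving a faithful vine form an open and dense set for the $L^1$ distance.
\end{enumerate}
\end{theorem}

The proof is given in Appendices \ref{app:sound}--\ref{app:generic}.

\begin{example}\label{ex:four}
Consider the D-vine $0-1-2-3$ with three active edges.
\begin{center}
\begin{tabular}{lll}\hline
Gate & First side & Second side\\ \hline
$(1,2)$ & $1,\quad 2|1$ & $2,\quad 1|2$\\
$(0,2;1)$ & $0,\quad 2|01$ & $2|1,\quad 0|12$\\
$(1,3;2)$ & $3,\quad 1|23$ & $1|2,\quad 3|12$\\ \hline
\end{tabular}
\end{center}
With terminals $0$ and $1$, we delete $(1,3;2)$, then $(1,2)$, and then $(0,2;1)$. Thus, $Y\ind X_1$, and symmetrically $X_2\ind X_3$. If $0$ and $3$ are terminals, nothing is deleted. They are linked through $2|1$ and $1|2$, unless $C=\{1,2\}$ makes these wires known. The pairs $\{0,2\}$, $\{2,1\}$, and $\{1,3\}$ are never separated.

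A DAG with the same separations would have skeleton $0-2-1-3$. The two marginal independences would then force both $1\to2$ and $2\to1$. Hence, no such DAG exists.
\end{example}

\subsection{Complexity}
The network is built by one pass through the $p(p+1)/2$ edges. Pruning needs one counter per wire and a queue of gates. The known wires are found by one pass through the trees, and the components by a graph search. Hence, after $\mathcal O(p^2)$ operations for the network, each statement is decided in $\mathcal O(p+|\E|)$ operations. No pair copula is fitted or evaluated.

\subsection{Dropping the simplifying assumption}\label{sec:nonsimp}
Let $\mathcal P(\E)$ be the class of all distributions that have a density with respect to a product of $\sigma$-finite measures on $\mathbb R$ and satisfy $X_a\ind X_b\mid X_D$ for every inactive edge $(a,b;D)$. This class contains the non-simplified vines with pattern $\E$, as well as discrete and mixed distributions.

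\begin{definition}[Reduced graph]\label{def:red}
Start with $\mathcal F=\E$. Remove an edge $e$ from $\mathcal F$ if it has a conditioned variable $a\notin A\cup B\cup C$ such that every $g\in\mathcal F$ with $a\in S_g$ satisfies $S_g\subseteq S_e$. Repeat as long as possible. The \textit{reduced graph} on $\{0,\ldots,p\}$ joins two variables if both lie in $S_e$ for some remaining $e\in\mathcal F$.
\end{definition}

\begin{theorem}[General distributions]\label{thm:nonsimp}
The statement $X_A\ind X_B\mid X_C$ holds for all distributions in $\mathcal P(\E)$ if and only if every path from $A$ to $B$ in the reduced graph meets $C$. If the condition fails, some non-simplified vine with pattern $\E$ and a positive density violates the statement.
\end{theorem}

The proof is given in Appendix \ref{app:nonsimp}. The two criteria differ already in three dimensions.

\begin{example}
In the D-vine $0-1-2$, let only $(0,2;1)$ be active. Theorem \ref{thm:main} gives $X_1\ind(Y,X_2)$ for simplified vines. With three terminals, the reduced graph is a triangle. Hence, without the simplifying assumption, even $Y\ind X_1\mid X_2$ can fail.
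\end{example}

\section{Application: relevant, redundant, and irrelevant variables}\label{sec:reg}
We return to simplified vines. The proofs for this section are in Appendix \ref{app:reg}.

\subsection{The smallest sufficient set of variables}
In the terminology of Sahin and Czado (2022), a set $M$ of explanatory variables is \textit{relevant} if $Y$ and $X_M$ are dependent. A set $R$ is \textit{irrelevant} given $M$ if $X_R\ind(Y,X_M)$. It is \textit{redundant} given $M$ if $Y\ind X_R\mid X_M$ while $X_R$ and $X_M$ are dependent. Thus, in a faithful vine, each of these properties is decided by at most two separation checks. The best subset of any candidate set can also be read off directly.

For $M\subseteq\{1,\ldots,p\}$, prune the network with terminals $\{0\}\cup M$, and take $C=M$. Consider the remaining gates that have a wire in the component of the root $0$. Let $m(M)$ be the union of the supports of their known wires.

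\begin{corollary}[Smallest sufficient subset]\label{cor:min}
Let $M'\subseteq M$. If $m(M)\subseteq M'$, then $Y\ind X_{M\setminus M'}\mid X_{M'}$ in every simplified vine with pattern $\E$. In a faithful vine, the converse holds too. For $M=\{1,\ldots,p\}$, the set $m(M)$ equals
\begin{equation}\label{eq:blanket}
M^*=\bigcup_{e\in\E:\ 0\in\supp(e)}\supp(e)\setminus\{0\}.
\end{equation}
\end{corollary}

Hence, in a faithful vine, exactly $p-|M^*|$ explanatory variables can be discarded, and each is redundant or irrelevant given $M^*$. The response may have any position in the vine.

For the D-vine $0-1-\cdots-p$, only the edges $(0,k;1,\ldots,k-1)$ can have $0$ in their support. Thus, $M^*\subseteq\{1,\ldots,K\}$, where $K$ is the largest $k$ for which this edge is active. This is the bound of Arrieta-Prieto (2026). Since $K\le t$ in a $t$-truncated vine, it contains Proposition E.1 of Sahin and Czado (2022).

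\begin{example}\label{ex:gap}
In the D-vine $0-1-\cdots-p$ with $p\geq3$, let the active edges be $(j,j+1)$ for $1\le j<p$, and $(0,p;1,\ldots,p-1)$. Here $t=K=p$, so the earlier bounds discard nothing. The last gate has inputs $0$ and $p|p-1$. Hence, $M^*=\{p-1,p\}$, and $p-2$ variables can be discarded. The variable $X_{p-1}$ is needed although it is independent of $Y$.
\end{example}

\subsection{Parametric pair copula families}
Call a family of positive copula densities with an open connected parameter set \textit{regular} if the following hold.
\begin{itemize}
\item Its h-functions are jointly real-analytic in the parameter and in $(u,v)\in(0,1)^2$.
\item Some member is not the independence copula.
\item Along some sequence of parameters, the h-functions and all their derivatives in $(u,v)$ converge locally uniformly to those of the independence copula.
\end{itemize}
The Gaussian, t, Clayton, Frank, Gumbel, Joe, BB1, BB6, BB7, and BB8 families and their rotations are regular. For the t family, take $\rho\to0$ and $\nu\to\infty$. For the others, the copula formula extends analytically to a parameter giving independence.

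\begin{theorem}[Parametric families]\label{thm:par}
Assign any regular family to each active edge. Then, for Lebesgue almost all parameters and all $i\ne j$, the variables $X_i$ and $X_j$ are independent given all others if and only if no gate has both $i$ and $j$ in its support. In particular, $M^*$ is the unique smallest set $M$ with $Y\ind X_{\{1,\ldots,p\}\setminus M}\mid X_M$.
\end{theorem}

\subsection{Required pair copulas}
Let $\mathcal R$ consist of the gates with $0$ in their support and of all gates used to compute their inputs.

\begin{proposition}\label{prop:req}
The conditional distribution of $Y$ given $X_1,\ldots,X_p$ depends on the pair copulas only through those in $\mathcal R$. No gate can be omitted from $\mathcal R$: in a Gaussian vine with negative parameters, changing any one parameter in $\mathcal R$ to another negative value changes this distribution.
\end{proposition}

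For a D-vine with all edges active, $|\mathcal R|=p(p+1)/2$. This equals the worst-case number of pair copulas selected by the method $vineregParCor$ of Sahin and Czado (2022). Hence, that count cannot be lowered for the dense model. For sparse patterns, $|\mathcal R|$ is the exact number needed for prediction. In Example \ref{ex:gap}, it is two.

\section{Discussion and conclusion}\label{sec:disc}
Theorems \ref{thm:main} and \ref{thm:nonsimp} list all conditional independence statements forced by a sparse vine, with and without the simplifying assumption. The exceptional sets in Theorem \ref{thm:main} cannot be avoided. For instance, the Gaussian D-vine with $\rho_{01}=\rho_{12}=1/2$ and $\rho_{02;1}=-1/3$ has three active edges, yet $Y\ind X_2$.

Two limitations remain. First, soundness holds for all pair copulas, but within a fixed non-Gaussian parametric family we prove the converse only for conditioning on all other variables. We do not know whether, for instance, Clayton vines are faithful for almost all parameters. Second, our results concern a given model. They do not address the sampling error in selecting its pattern.

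\appendix
\section{Soundness}\label{app:sound}
In Appendices \ref{app:sound} and \ref{app:complete}, we allow $A$ and $B$ to be disjoint sets of arbitrary unknown wires, which then count as terminals. The set $C$ always consists of roots.

A \textit{source} of a possibly pruned network is a wire that is not an output of any of its gates. The \textit{law} of the network gives its sources the density $\prod_g c_g(u_g,v_g)$ on the unit cube, where the product is over its gates and all other wires are computed by \eqref{eq:h}. Before pruning, this is the law of the vine.

\begin{lemma}\label{lem:sound}\leavevmode
\begin{enumerate}
\item[(i)] A pruning step does not change the joint law of the remaining wires.
\item[(ii)] A gate whose support consists of terminals is never deleted.
\item[(iii)] Given $U_C$, the components in Definition \ref{def:sep} are mutually independent.
\end{enumerate}
\end{lemma}
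\begin{proof}
(i) By symmetry, let the side $\{u,v'\}$ of $g$ be loose. Then $u$ is a source that feeds only $g$, and $v'$ feeds no gate. The wire $v$ is not computed from $u$. All other wires and factors depend on $u$ only through $u'$. Fix the other sources. The map $u\mapsto u'$ carries the measure $c_g(u,v)\,du$ to Lebesgue measure on $[0,1]$. This removes the factor $c_g$ and makes $u'$ a source, as required.

(ii) Consider the first such gate to be deleted. Each of its inputs is a terminal or an output of another such gate, so it is not loose. Each side contains an input, which is a contradiction.

(iii) By (ii), the known sources of the pruned network are the roots in $C$, and the known wires are computed from them. The unknown wires of a gate lie in one component. By induction over the trees, every unknown wire is a function of $U_C$ and the sources in its component. Thus, each factor $c_g$ involves only $U_C$ and the sources of at most one component. For fixed $U_C$, the density therefore factorizes over the components.
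\end{proof}

This proves (a)$\Rightarrow$(c) in Theorem \ref{thm:main}. The implication (c)$\Rightarrow$(d) is trivial.

\section{Completeness}\label{app:complete}
\subsection{From links to routes}
A \textit{walk} is a route given $\emptyset$. We call a network \textit{acyclic} if no walk of positive length leads from a wire to itself. Proposition \ref{prop:gauss} will show that every vine network is acyclic.

\begin{lemma}\label{lem:route}
If the network is acyclic and has no route from $A$ to $B$ given $C$, then $C$ separates $A$ and $B$.
\end{lemma}
\begin{proof}
Say that a gate $g$ is \textit{entered} through one of its sides if there is a sequence $w_0,g_1,\ldots,w_k,g$, with $w_0\in A$ and $w_k$ on that side, that obeys the last two rules of Definition \ref{def:route} with $g_{k+1}=g$.

Suppose that $g$ survives pruning and is entered through one side. Cross $g$ to a wire that is not loose. If this wire is known or lies in $A\cup B$, stop. Otherwise, it lies on another surviving gate. Cross that gate to a wire that is not loose, and continue. This is a walk, so by acyclicity it stops at some wire $x$.

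If $x\in B$, we have a route from $A$ to $B$, which is excluded. If $x$ is known, turn around at $x$ and retrace the walk. If $x\in A$, start anew at $x$ and retrace the walk. In both cases, $g$ is entered through its other side as well.

Consequently, every unknown wire of $g$ is the end of a route from $A$ with last gate $g$. Such a wire is not in $B$, and every other gate containing it is entered. All gates containing a wire of $A$ are entered. Induction along a chain of links shows that no wire connected to $A$ lies in $B$.
\end{proof}

\subsection{Gaussian vines}
Put $Z_j=\Phi^{-1}(U_j)$, and replace every wire by its normal score. At a gate with parameter $\rho$ and $s=\sqrt{1-\rho^2}$, Equation \eqref{eq:h} becomes
\begin{equation}\label{eq:lin}
u'=(u-\rho v)/s,\qquad v'=(v-\rho u)/s .
\end{equation}
Hence, one side is obtained from the other by
\begin{equation}\label{eq:rot}
u=\rho v+su',\qquad v'=sv-\rho u',
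\end{equation}
and symmetrically. The vector $Z$ is nonsingular normal, and each wire is a standard normal linear form in $Z$.

Write $\langle y,z\rangle=\operatorname{cov}(y,z\mid Z_C)$. This is a real-analytic function on $(-1,1)^\E$. We write $\equiv0$ for identical vanishing. A product of such functions vanishes identically only if one factor does.

If all parameters are negative, \eqref{eq:lin} shows that a wire has a positive coefficient on every variable in its support. Therefore,
\begin{equation}\label{eq:var}
\langle w,w\rangle\not\equiv0\quad\text{for every unknown wire }w.
\end{equation}
The next lemma excludes the one possible cancellation in the induction below.

\begin{lemma}\label{lem:perm}
Let $C$ separate the unknown wires $y$ and $z$. Put $\alpha_w=\langle y,w\rangle$, $\beta_w=\langle z,w\rangle$, and $\pi(w,x)=\alpha_w\beta_x+\alpha_x\beta_w$. For any two wires $w,x$, if $\pi(w,x)\equiv0$, then $\alpha_w\beta_x\equiv\alpha_x\beta_w\equiv0$.
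\end{lemma}
\begin{proof}
The claim is trivial for $w=x$. Prune with terminals $\{y,z\}\cup C$. We first prove the claim for wires of the pruned network, and then restore the deleted gates in reverse order.

For a wire $w$ of the pruned network, Lemma \ref{lem:sound} gives $\alpha_w\beta_w\equiv0$. For two such wires, the two terms of $\pi(w,x)$ thus have product zero. If their sum is zero, both vanish.

Now restore one gate, with parameter $\rho$, and let $w_1,w_2$ be the wires on the side that was kept. By \eqref{eq:rot}, the restored wires are $\rho w_1+sw_2$ and $sw_1-\rho w_2$. By Lemma \ref{lem:sound}(i), the functions $\alpha$ and $\beta$ of the wires already present do not depend on $\rho$.

Suppose that $w$ is restored and $x$ was already present. Then $\pi(w,x)$ is $\rho\pi(w_1,x)+s\pi(w_2,x)$ or $s\pi(w_1,x)-\rho\pi(w_2,x)$. Since $\rho$ and $s$ are linearly independent functions of $\rho$, we get $\pi(w_1,x)\equiv\pi(w_2,x)\equiv0$. By induction, $\alpha_{w_1}\beta_x\equiv\alpha_{w_2}\beta_x\equiv0$. Hence, $\alpha_w\beta_x\equiv0$.

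Suppose that $w$ and $x$ are the two restored wires. With $\alpha_k=\alpha_{w_k}$ and $\beta_k=\beta_{w_k}$,
\[
\pi(w,x)=2\rho s\,(\alpha_1\beta_1-\alpha_2\beta_2)+(s^2-\rho^2)(\alpha_1\beta_2+\alpha_2\beta_1).
\]
If this vanishes identically, so do both coefficients. Thus, $(\alpha_1+\mathrm i\alpha_2)(\beta_1+\mathrm i\beta_2)\equiv0$. At each parameter value, either $\alpha_1=\alpha_2=0$ or $\beta_1=\beta_2=0$. Again, $\alpha_w\beta_x\equiv0$.
\end{proof}

\begin{proposition}\label{prop:gauss}
For every pattern,
\begin{enumerate}
\item[(i)] the network is acyclic;
\item[(ii)] for every $C$, if there is a route from a wire $y$ to a wire $z$ given $C$, then $\langle y,z\rangle\not\equiv0$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $y=z$, part (ii) is \eqref{eq:var}. This also settles the network without gates. We use induction on the number of gates.

Let $e$ be a gate in the highest tree that contains gates. Denote its wires by $u,v,u',v'$ and its parameter by $\rho$. Its outputs lie on no other gate. Removing $e$ and its outputs gives the network $\N_0$ of the pattern $\E\setminus\{e\}$. The subscript $0$ refers to its law.

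\textit{Step} 1 (covariance formulas). By (V2), $V=(u,v)^\top$ has identity covariance matrix $I$ under the law of $\N_0$. Let $P$ be the covariance matrix of $\mathbb E_0(V\mid Z_C)$. Then $V$ has conditional covariance matrix $I-P$, and $\|P\|\le1$. For $\rho\ne0$, put
\[
\lambda=1/\rho,\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \tau=\lambda+P_{uv},\qquad \Delta=\tau^2-P_{uu}P_{vv}.
\]
Adding $e$ multiplies the density by a constant times $\exp(-V^\top QV/2)$, where $Q=(I+\rho J)^{-1}-I$. Direct calculation gives $Q^{-1}=-(I+\lambda J)$.

Let $y,z$ be linear forms in $Z$, and put $\alpha=(\alpha_u,\alpha_v)^\top=\langle V,y\rangle_0$ and $\beta=(\beta_u,\beta_v)^\top=\langle V,z\rangle_0$. The Woodbury identity for the conditional precision matrix gives
\[
\langle y,z\rangle=\langle y,z\rangle_0+\alpha^\top(P+\lambda J)^{-1}\beta .
\]
The inverse exists because $|\lambda|>1$. Explicitly,
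\begin{equation}\label{eq:F1}
\langle y,z\rangle=\langle y,z\rangle_0+\frac{\tau(\alpha_u\beta_v+\alpha_v\beta_u)-(P_{vv}\alpha_u\beta_u+P_{uu}\alpha_v\beta_v)}{\Delta}.
\end{equation}
For the outputs, use \eqref{eq:lin}, $I-P=(I+\lambda J)-(P+\lambda J)$, and $(1,-\rho)(I+\lambda J)=(0,s^2\lambda)$. This yields
\begin{equation}\label{eq:F2}
\langle u',z\rangle=\frac{s\lambda\,(\tau\beta_u-P_{uu}\beta_v)}{\Delta},\qquad
\langle u',v'\rangle=\frac{(\lambda^2-1)\tau}{\Delta}-\lambda .
\end{equation}
If $y$ and $z$ are wires of $\N_0$, then $P,\alpha,\beta$ do not depend on $\rho$.

\textit{Step} 2 (acyclicity). Take $C=\emptyset$. Suppose that a walk of positive length leads from $w$ to $w$. By induction, it crosses $e$. The outputs of $e$ cannot be interior wires of the walk. Thus, between two successive crossings of $e$ there would be a walk of positive length in $\N_0$ with both ends in $\{u,v\}$. Equal ends contradict (i) for $\N_0$. Different ends contradict (ii) for $\N_0$, since $u$ and $v$ are uncorrelated there.

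Hence, $e$ is crossed exactly once. Then $w$ is not an output of $e$, since otherwise both the first and the last step would cross $e$. So $\N_0$ contains walks from $w$ to $u$ and from $w$ to $v$. For $y=z=w$, induction gives $\alpha_u\alpha_v\not\equiv0$. But $w$ has variance one under both laws and $P=0$, so \eqref{eq:F1} reads $1=1+2\rho\alpha_u\alpha_v$. This contradiction proves (i).

\textit{Step} 3 (cutting a route). Consider a route from $y$ to $z\ne y$ given $C$. It never crosses a gate with four known wires, because it could not leave that gate. Hence, the outputs of $e$ can occur only as its end points.

Suppose that the route crosses $e$. If $y$ is not an output of $e$, the part before the first crossing is a route in $\N_0$. The same applies to $z$ and the part after the last crossing. Moreover:
\begin{equation}\label{eq:bounce}
\text{if a crossing of $e$ ends at $x\in\{u,v\}$ and the next starts at $x$, then $P_{xx}\not\equiv0$.}
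\end{equation}
Indeed, if $x$ is known, then $P_{xx}=1$. Otherwise, the part between these crossings is a route of positive length in $\N_0$ from $x$ to $x$. By acyclicity, it contains a known wire. Up to the first known wire $k$, it is a walk. By induction with $C=\emptyset$, the unconditional covariance of $x$ and $k$ under the law of $\N_0$ does not vanish identically. Since $k$ is a function of $Z_C$, \eqref{eq:bounce} follows.

\textit{Step} 4 (the three cases). Assume $\langle y,z\rangle\equiv0$. Up to symmetry, there are three cases.

\textit{Neither $y$ nor $z$ is an output of $e$.} Letting $\rho\to0$ gives $\langle y,z\rangle_0\equiv0$. Comparing coefficients of $\lambda$ in the numerator of \eqref{eq:F1} then gives
\[
\alpha_u\beta_v+\alpha_v\beta_u\equiv0,\qquad P_{vv}\alpha_u\beta_u+P_{uu}\alpha_v\beta_v\equiv0 .
\]
By induction, $\N_0$ has no route from $y$ to $z$. By Lemma \ref{lem:route}, $C$ separates $y$ and $z$ in $\N_0$. Lemma \ref{lem:perm} now gives $\alpha_u\beta_v\equiv\alpha_v\beta_u\equiv0$. Thus, the two terms in the second identity have product zero, and both vanish.

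Our route must cross $e$, say first from $u$ to $v$. By induction, $\alpha_u\not\equiv0$. If the last crossing ends at $v$, then $\beta_v\not\equiv0$, which contradicts $\alpha_u\beta_v\equiv0$. Otherwise, $\beta_u\not\equiv0$, and some crossing from $u$ to $v$ is followed by one from $v$ to $u$. By \eqref{eq:bounce}, $P_{vv}\alpha_u\beta_u\not\equiv0$, which is again a contradiction.

\textit{$y=u'$, and $z$ is not an output of $e$.} By \eqref{eq:F2}, $\beta_u\equiv0$ and $P_{uu}\beta_v\equiv0$. The first step of the route goes from $u'$ to $u$. If the last crossing of $e$ ends at $u$, then $\beta_u\not\equiv0$. Otherwise, $\beta_v\not\equiv0$, and \eqref{eq:bounce} applies with $x=u$. Both alternatives are contradictory.

\textit{$y=u'$ and $z=v'$.} By \eqref{eq:F2}, $(\lambda^2-1)\tau\equiv\lambda\Delta$. Comparing coefficients of $\lambda$ gives $P_{uv}\equiv0$ and $P_{uu}P_{vv}\equiv1$. Hence, $P\equiv I$. By \eqref{eq:var}, $u$ and $v$ are known. Then $u'$ is known, so it cannot be the end of a route.
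\end{proof}

Proposition \ref{prop:gauss}(ii) proves (d)$\Rightarrow$(b) in Theorem \ref{thm:main}. Proposition \ref{prop:gauss}(i) and Lemma \ref{lem:route} prove (b)$\Rightarrow$(a). This completes part (i).

For each of the finitely many triples that are not separated, some $\langle a,b\rangle$ with $a\in A$ and $b\in B$ is a nonzero analytic function. Its zero set is a Lebesgue null set. This proves part (ii).

\section{Generic pair copulas}\label{app:generic}
We prove Theorem \ref{thm:main}(iii).

\textit{Continuity.} Let $c^n_e\to c_e$ in $L^1$ for all $e\in\E$. We claim that the vine densities satisfy $f^n\to f$ in $L^1$, and that each wire converges in measure on $\{f>0\}$. Add a highest gate $e$ to $\N_0$ as above, and assume the claim for the densities $f_0^n,f_0$ of $\N_0$. If $\varphi^n\to\varphi$ in $L^1([0,1]^2)$, then
\[
f^n_0\,\varphi^n(u^n,v^n)\to f_0\,\varphi(u,v)\quad\text{in }L^1 .
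\]
For a fixed continuous function $\psi$ in place of $\varphi^n$ and $\varphi$, this follows from the induction hypothesis. The inputs of $e$ are independent uniforms under $f_0^n$ and $f_0$. Thus, the error from this replacement is at most $\|\varphi^n-\psi\|_1+\|\varphi-\psi\|_1$, and its limit can be made arbitrarily small. Applying the display to $c_e$ and to its two h-functions proves the claim.

\textit{Openness.} In terms of marginal densities, conditional independence means
\begin{equation}\label{eq:defect}
f_{A\cup B\cup C}\,f_C-f_{A\cup C}\,f_{B\cup C}=0\quad\text{almost everywhere}.
\end{equation}
This is preserved under $L^1$ limits, as one sees along almost everywhere convergent subsequences. There are finitely many triples, so the faithful tuples form an open set.

\textit{Density.} Polynomial copula densities are dense in $L^1$. To see this, smooth both arguments with the doubly stochastic kernel $(n+1)\sum_{k=0}^n b_{n,k}(x)b_{n,k}(y)$, where the $b_{n,k}$ are the Bernstein polynomials, and let $n\to\infty$. By part (ii) and openness, there is a faithful polynomial tuple $c^1$.

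Let $c^0$ be any polynomial tuple. For $(1-\varepsilon)c^0+\varepsilon c^1$, all wires and the vine density are polynomials in $\varepsilon$ and the variables. For a triple that is not separated, the left side of \eqref{eq:defect} is therefore a polynomial that is not identically zero at $\varepsilon=1$. It vanishes identically in the variables for only finitely many $\varepsilon$. Hence, faithful tuples lie arbitrarily close to $c^0$. \qed

\section{General distributions}\label{app:nonsimp}
We prove Theorem \ref{thm:nonsimp}. Call a variable \textit{hidden} if it is not in $A\cup B\cup C$. Say that $g$ is \textit{below} $e$ if $S_g\subseteq S_e$.

\subsection{Sufficiency}
Let $f_S$ denote marginal densities, with $f_\emptyset=1$. Identities hold almost everywhere. For an inactive edge, put $r_e=1$. For an active edge $e=(a,b;D)$, put
\[
r_e=\frac{f_{S_e}f_D}{f_{D\cup\{a\}}f_{D\cup\{b\}}},
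\]
with the value zero where the denominator vanishes. In both cases, $f_{S_e}f_D=r_ef_{D\cup\{a\}}f_{D\cup\{b\}}$. By (V1) and induction over the trees,
\begin{equation}\label{eq:prod}
f_{S_e}=\prod_{j\in S_e}f_j\prod_{g\text{ below }e}r_g .
\end{equation}
Indeed, where $f_D>0$, divide by $f_D$ and insert the formulas for $D\cup\{a\}$, $D\cup\{b\}$, and $D$. Where $f_D=0$, both sides vanish.

Put $q_{\mathcal F}=\prod_{j=0}^pf_j\prod_{g\in\mathcal F}r_g$, so that $q_\E=f$. Definition \ref{def:red} removes only maximal members of $\mathcal F$. Thus, $\mathcal F$ always contains all active edges below each of its members.

Suppose that $e=(a,b;D)$ is removed because of the hidden variable $a$. By \eqref{eq:prod}, there is a function $W$, not depending on $x_a$, such that
\[
q_{\mathcal F}=f_{S_e}W,\qquad q_{\mathcal F\setminus\{e\}}=\frac{f_{D\cup\{a\}}f_{D\cup\{b\}}}{f_D}\,W .
\]
Both are zero where $f_D=0$. Integrating either function over $x_a$ gives $f_{D\cup\{b\}}W$. Hence, the final $q_{\mathcal F}$ has the same margin on $A\cup B\cup C$ as $f$.

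The final $q_{\mathcal F}$ is a product of functions on cliques of the reduced graph. If every path from $A$ to $B$ meets $C$, it splits into two factors that share only $x_C$, one free of $x_A$ and the other free of $x_B$. Integrating out the hidden variables gives $X_A\ind X_B\mid X_C$.

\subsection{Necessity}
Suppose that a path from $A$ to $B$ avoids $C$. All interior vertices of a shortest such path are hidden. Call two maximal members of the final $\mathcal F$ adjacent if their complete unions share a hidden variable. Then some connected class $\mathcal K$ of maximal members has complete unions that together meet both $A$ and $B$.

We distribute Rademacher functions $x\mapsto\operatorname{sign}\sin(2^k\pi x)$, $k\geq1$, among the members of $\mathcal K$, using a new $k$ each time.
\begin{itemize}
\item For each pair of distinct $e,g\in\mathcal K$ and each hidden $j\in S_e\cap S_g$, give one function of $x_j$ to both $e$ and $g$.
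\item For each $e\in\mathcal K$ and each $j\in S_e$ that is not hidden, give one function of $x_j$ to $e$ alone.
\end{itemize}
Let $\chi_e$ be the product of the functions given to $e$.

Since $e=(a,b;D)\in\mathcal K$ cannot be removed, each of its hidden conditioned variables lies in the complete union of another maximal member. That member belongs to $\mathcal K$. Thus, $e$ receives at least one function of $x_a$ and at least one of $x_b$. A nonempty product of distinct Rademacher functions has mean zero. Hence, for each fixed $x_D$, the function $1+\chi_e/2$ is a copula density in $(x_a,x_b)$.

Use these conditional copulas on $\mathcal K$ and the independence copula elsewhere. No member of $\mathcal K$ is below another, so by (V2) the vine density is $\prod_{e\in\mathcal K}(1+\chi_e/2)$. It is positive and belongs to $\mathcal P(\E)$.

Expand the product and integrate out the hidden variables. The term of a nonempty proper subset of $\mathcal K$ vanishes, because by connectedness some function of a hidden variable occurs in it exactly once. In the term of $\mathcal K$ itself, all these functions cancel. The margin on $A\cup B\cup C$ is therefore
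\[
1+2^{-|\mathcal K|}\chi_A(x_A)\chi_B(x_B)\chi_C(x_C).
\]
Here the three functions take values $\pm1$, and $\chi_A,\chi_B$ have mean zero. Given $X_C$, the covariance of $\chi_A(X_A)$ and $\chi_B(X_B)$ is $\pm2^{-|\mathcal K|}\neq0$. \qed

\section{Proofs for the regression results}\label{app:reg}
\begin{proof}[Proof of Corollary \ref{cor:min}]
Take $A=\{0\}$, $B=M\setminus M'$, and $C=M'$. The terminals, and hence the pruned network, do not depend on $M'$.

If $m(M)\subseteq M'$, the known wires used to define $m(M)$ stay known. Thus, the component of $0$ is the same as for $C=M$, and it contains no root of $M$.

If $j\in m(M)\setminus M'$, one of these wires has $j$ in its support. It is now unknown and linked to the component of $0$. Descend from it to the root $j$, always choosing an input with $j$ in its support. All wires on the way are unknown, and the gates on the way survive by Lemma \ref{lem:sound}(ii). Hence, $0$ and $j$ are not separated. Theorem \ref{thm:main} gives the first two claims.

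For $M=\{1,\ldots,p\}$, nothing is pruned. The unknown wires are those with $0$ in their support, and they are all connected to $0$. By induction over the trees, the support of a gate containing such a wire lies in $\{0\}\cup m(M)$. The reverse inclusion in \eqref{eq:blanket} is immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:par}]
The density $f_\theta(x)$ on the copula scale and all wires are analytic in $(x,\theta)$, and $f_\theta>0$. The independence in question holds exactly when $L(x,\theta)=\partial_i\partial_j\log f_\theta(x)$ vanishes for all $x$. This is the case if no gate has both $i$ and $j$ in its support. Otherwise, by analyticity, it suffices to show $L\not\equiv0$ as a function of $(x,\theta)$.

First, $\partial_kw\not\equiv0$ whenever $k\in\supp(w)$. This is clear for roots. By symmetry, let $w=u'=h(u,v)$ be an output of a gate, and use induction. If $k\in\supp(u)$, let the copula of this gate tend to independence. Then $\partial_kw\to\partial_ku\not\equiv0$. Otherwise, $\partial_kw=(\partial_vh)(u,v)\,\partial_kv$. The first factor is not identically zero, because the family has a dependent member and $(u,v)$ has a positive density on $(0,1)^2$. The second is not identically zero by induction.

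Now choose a gate $e$ with $i,j\in\supp(e)$ in the lowest possible tree. Neither input has both indices in its support. Thus, we may assume $i\in\supp(u)\setminus\supp(v)$ and $j\in\supp(v)\setminus\supp(u)$. Let the copulas of all other gates in the same or higher trees tend to independence. The gates in lower trees do not contribute to $L$, so
\[
L\to(\partial_u\partial_v\log c_e)(u,v)\;\partial_iu\;\partial_jv .
\]
The first factor is not identically zero, because a positive copula density that factorizes is the independence copula. The other two are not identically zero by the first part. Hence, $L\not\equiv0$.

Finally, $M^*$ has the stated property by Corollary \ref{cor:min}. If $M$ has it and $j\notin M$, then $Y$ and $X_j$ are independent given all other variables. Thus, $j\notin M^*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:req}]
As a function of the response, the conditional density on the copula scale is proportional to $\prod_{e:\,0\in\supp(e)}c_e(u_e,v_e)$. This proves the first claim.

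In a Gaussian vine, write the inputs of $e$ as $L_eZ$ for a $2\times(p+1)$ matrix $L_e$. The precision matrix of $Z$ is
\[
\Omega=I+\sum_{e\in\E}L_e^\top Q_eL_e,\qquad Q_e=\frac1{1-\rho_e^2}\begin{pmatrix}\rho_e^2&-\rho_e\\-\rho_e&\rho_e^2\end{pmatrix}.
\]
The conditional distribution of $Z_0$ determines row $0$ of $\Omega$.

Let all parameters be negative. The entries of $Q_e$ are positive and strictly increasing in $|\rho_e|$. By \eqref{eq:lin}, the entries of $L_e$ are nonnegative and nondecreasing in every $|\rho_g|$, and the row sums of $L_e$ are positive. Column $0$ of $L_e$ is nonzero exactly when $0\in\supp(e)$. If $g$ is used to compute an input of $e$, the corresponding row sum of $L_e$ is strictly increasing in $|\rho_g|$. Hence, the sum of row $0$ of $\Omega$ is strictly increasing in $|\rho_g|$ for every $g\in\mathcal R$.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
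\item Aas, K., Czado, C., Frigessi, A., and Bakken, H. (2009). Pair-copula constructions of multiple dependence. \textit{Insurance: Mathematics and Economics} 44, 182--198.
\item Arrieta-Prieto, M. E. (2026). Variable selection with regular vine copulas: Markov blanket recovery by voting over structures. arXiv:2612.22211.
\item Bedford, T. and Cooke, R. M. (2001). Probability density decomposition for conditionally dependent random variables modeled by vines. \textit{Annals of Mathematics and Artificial Intelligence} 32, 245--268.
\item Bedford, T. and Cooke, R. M. (2002). Vines: a new graphical model for dependent random variables. \textit{Annals of Statistics} 30, 1031--1068.
\item Boeken, P., Forr\'e, P., and Mooij, J. M. (2024). Are Bayesian networks typically faithful? arXiv:2410.16004.
\item Carrera, D., Santana, R., and Lozano, J. A. (2018). The relationship between graphical representations of regular vine copulas and polytrees. \textit{Proceedings of IPMU 2018}. See also the first author's thesis, \textit{Contributions to Vine-Copula Modeling}, University of the Basque Country.
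\item Cheng, T., Vatter, T., Nagler, T., and Chen, K. (2025). Vine copulas as differentiable computational graphs. arXiv:2506.13318.
\item Darwiche, A. (2009). \textit{Modeling and Reasoning with Bayesian Networks}. Cambridge University Press.
\item Geiger, D., Verma, T., and Pearl, J. (1990). Identifying independence in Bayesian networks. \textit{Networks} 20, 507--534.
\item Herp, M., Brachem, J., Altenbuchinger, M., and Kneib, T. (2025). Graphical transformation models. arXiv:2503.17845.
\item Kov\'acs, E. and Sz\'antai, T. (2017). On the connection between cherry-tree copulas and truncated R-vine copulas. \textit{Kybernetika} 53, 437--460.
\item Kraus, D. and Czado, C. (2017). D-vine copula based quantile regression. \textit{Computational Statistics \& Data Analysis} 110, 1--18.
\item Kurowicka, D. and Cooke, R. M. (2006). \textit{Uncertainty Analysis with High Dimensional Dependence Modelling}. Wiley.
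\item Lauritzen, S. L., Dawid, A. P., Larsen, B. N., and Leimer, H.-G. (1990). Independence properties of directed Markov fields. \textit{Networks} 20, 491--505.
\item Li, C. T. (2023). Undecidability of network coding, conditional information inequalities, and conditional independence implication. \textit{IEEE Transactions on Information Theory} 69, 3493--3510.
\item Meek, C. (1995). Strong completeness and faithfulness in Bayesian networks. \textit{Proceedings of UAI 1995}, 411--418.
\item M\"uller, D. and Czado, C. (2018). Representing sparse Gaussian DAGs as sparse R-vines allowing for non-Gaussian dependence. \textit{Journal of Computational and Graphical Statistics} 27, 334--344.
\item Sahin, \"O. and Czado, C. (2022). High-dimensional sparse vine copula regression with application to genomic prediction. arXiv:2208.12383.
\item Shachter, R. D. (1998). Bayes-ball: the rational pastime. \textit{Proceedings of UAI 1998}, 480--487.
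\item Zhu, K. and Kurowicka, D. (2022). Regular vines with strongly chordal pattern of (conditional) independence. \textit{Computational Statistics \& Data Analysis} 172, 107461.
\end{list}
\end{document}
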